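\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cred}{\mathrm{cr}}

\title{Proportional Online Committee Elections in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A jury has $k$ positions to fill. The candidates are interviewed in uniformly random order, and each is hired or dismissed on the spot. We determine, up to constant factors, how proportionally the resulting committee can represent the jury.
(1) For approval ballots, we give a polynomial-time rule that with high probability returns a committee in the $O(\log\log k)$-core. The previous guarantee was logarithmic and concerned the weaker axiom of extended justified representation. We prove that $\Omega(\log\log k)$ is necessary even for that axiom, and even if the candidates are drawn from a known distribution.
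(2) When voters only rank the candidates seen so far, the optimal approximation of local stability is $\Theta(\log k)$.
\end{abstract}

\section{Introduction}

Consider a department that recruits a cohort of researchers over one season. Its members have different interests, and an applicant who does not receive an offer after the interview goes elsewhere. Each part of the department would like to influence a share of the hires that matches its size. Whether it has done so can only be judged once all the applicants are known.

Do, Hervouin, Lang and Skowron \cite{do} introduced this problem as a secretary problem with voters. They measure the total satisfaction of the voters under random arrivals, but study proportionality under worst-case arrivals. There they approximate extended justified representation (EJR) within the harmonic number $\mathrm H(k)$, and they give a matching lower bound. Their work leaves two questions. How proportional can a committee be when the order is random, as in the secretary problem itself? And what is possible when voters rank the candidates, which is the direction proposed in their conclusion?

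We answer both. In each case the factor $\alpha$ says that a group is protected if it is $\alpha$ times larger than proportionality would require. We do not relax the voters' utilities. Our guarantees hold for all groups simultaneously.

First, we consider approval ballots. Here the optimal factor in random order is $\Theta(\log\log k)$, which is exponentially smaller than $\mathrm H(k)$. We reach it in polynomial time for the \emph{core}, which is stronger than EJR. The lower bound holds for EJR, with unlimited computation and a known distribution of candidates. The difficulty is that one cannot just discard an initial sample, as secretary algorithms usually do: a group that misses a single one of its candidates may already block the committee. Our rule therefore hires while it learns. We show that, for almost every voter, these early hires or later ones make up for whatever she misses.

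Second, we consider rankings. Here the optimal factor for \emph{local stability} is $\Theta(\log k)$, whatever the number of candidates. In particular, a constant number of online hires suffices to obtain a Condorcet winning set with probability $0.99$.

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} gives the model. We treat approval ballots in Section~\ref{sec:approval} and rankings in Section~\ref{sec:ordinal}, and close with open questions in Section~\ref{sec:conclusion}.

\section{Related Work}\label{sec:related}

\paragraph{Online selection problems}
Maximizing total satisfaction in random order is a case of the submodular secretary problem \cite{bateni,kt}, whose optimal ratio for large $k$ was recently shown to be $1-1/e$ \cite{abdi}. Such a bound on a sum does not protect individual groups. We borrow three techniques from this area and from randomized algorithms. One is to keep the state of a procedure independent of the candidates it rejects \cite{agrawal,liu}. Another is to select a candidate according to an offline solution for the current prefix \cite{kt}. The third is Clarkson's way of shrinking a set of violated constraints by sampling from it \cite{clarkson}.

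\paragraph{Social choice in online settings}
Besides \cite{do}, the closest work is by Papasotiropoulos and Pishbin \cite{pp}, who also assume a random order. Their online Method of Equal Shares hires each winner of the offline method with probability at least $1/e$. Banerjee et al.\ \cite{banerjee} obtain logarithmic guarantees of proportional fairness for divisible public goods in worst-case order.

\paragraph{Stable committees}
EJR and the core were defined by Aziz et al.\ \cite{jr}. Becker, Greger and Peters \cite{bgp} proved that offline the core is never empty. Like them, we certify stability by personal prices, an idea that goes back to Lindahl equilibria \cite{market,kp}. Local stability \cite{local} extends Condorcet winning sets \cite{els}, and offline it can be approximated within a constant \cite{jmw,six}. Section~\ref{sec:ordinal} uses the stable lotteries of \cite{cheng,six} and the idea of covering each voter's top quantile from \cite{jmw}.

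\section{Preliminaries}\label{sec:prelim}

An election has a set $N$ of $n$ voters, a set $C$ of $m$ candidates, and a committee size $k\le m$. With approval ballots, voter $i$ approves a set $A(i)\subseteq C$. We write $N(c)$ for the set of voters who approve $c$, and $u_i(T)=|A(i)\cap T|$. Let $\alpha\ge1$.

\begin{definition}
A committee $W$ is in the \emph{$\alpha$-core} if there are no nonempty $T\subseteq C$ and $S\subseteq N$ with $|S|\ge\alpha|T|n/k$ and $u_i(T)>u_i(W)$ for all $i\in S$. It satisfies \emph{$\alpha$-EJR} if there is no such pair in which all members of $S$ approve all of $T$.
\end{definition}

\begin{definition}
Suppose each voter has a strict ranking of $C$. A committee $W$ is \emph{$\alpha$-locally stable} if, for each $c\in C$, fewer than $\alpha n/k$ voters prefer $c$ to every member of $W$.
\end{definition}

The election is fixed in advance, and the candidates arrive in uniformly random order. An \emph{online rule} may randomize, and initially knows only $n$, $m$ and $k$. When $c$ arrives, the rule learns $N(c)$, or, with rankings, where each voter places $c$ among the earlier arrivals. It then irrevocably hires or rejects $c$.

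All three properties are preserved when candidates are added to $W$. It therefore suffices to describe a process that hires a good set of \emph{at most} $k$ candidates with high probability. The actual rule follows the process while seats remain, and hires everyone once the number of remaining candidates equals the number of free seats. We assume throughout that $k$ is larger than a suitable absolute constant. Asymptotic notation refers to $k\to\infty$ and is uniform in $n$ and $m$.

We use McDiarmid's inequality \cite{mcd}. Let $F$ be a function of $q$ independent variables, such that changing one variable changes $F$ by at most $d$. Then each of $\Pr[F\ge\E F+x]$ and $\Pr[F\le\E F-x]$ is at most $\exp(-2x^2/(qd^2))$.

\section{Approval Ballots}\label{sec:approval}

\subsection{Prices and Bidding}

To prove that $W$ is stable, we give each voter $i$ a price $\pi_i(c)\ge0$ for each $c\in A(i)$. The prices of any one candidate will have a small sum, while any set that a voter prefers to $W$ will be expensive for her. For $V>0$ define her \emph{credit}
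\[
\cred_i(V)=1+\sum_{c\in W\cap A(i)}\min\{V\pi_i(c),1\},
\]
which is nondecreasing in $V$.

\begin{lemma}\label{lem:price}
Suppose that all but at most $y$ candidates in $A(i)\setminus W$ have $\pi_i(c)\ge1/V$. If $u_i(T)>u_i(W)$, then $\sum_{c\in T\cap A(i)}\pi_i(c)\ge(\cred_i(V)-y)/V$.
\end{lemma}
\begin{proof}
We may assume $T\subseteq A(i)$. Then
\[
V\sum_{c\in T}\pi_i(c)\ge\sum_{c\in T\cap W}\min\{V\pi_i(c),1\}+|T\setminus W|-y.
\]
Now $|T\setminus W|\ge1+|(W\cap A(i))\setminus T|$, and each term of the credit is at most $1$.
\end{proof}

Our basic tool is the following \emph{bidding procedure}. It has a threshold $p$, and for each voter a starting \emph{level} $v_i^0\ge1$ and a cap $U_i\ge v_i^0$. Voter $i$ is \emph{active} while her level $v_i$ is at most $U_i$. The \emph{demand} for a candidate is
\[
g(c)=\sum_{i\in N(c),\ i\text{ active}}1/v_i,
\]
and $c$ is \emph{wanted} if $g(c)>p$. A candidate who is wanted on arrival is hired. Her \emph{weight} $f_c$ is the largest power of two not exceeding $p/g(c)$, so $f_c\le1/2$. An \emph{update} follows, in which every active voter in $N(c)$ adds $f_c$ to her level. Levels never decrease, and so demands never increase.

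\begin{lemma}\label{lem:count}
The number of updates is at most $\frac4p\sum_{i\in N}\ln\frac{U_i+1}{v_i^0}$.
\end{lemma}
\begin{proof}
Since $\ln(1+x)\ge x/2$ on $[0,1]$, an update raises $\sum_i\ln v_i$ by at least $f_cg(c)/2>p/4$. No level ever exceeds $U_i+1$.
\end{proof}

A finished run, with final levels $v_i$, defines two kinds of prices.
\begin{itemize}
\item \emph{Payments.} A voter who added $f_c$ to her level gets the price $f_c/v_i$ for $c$.
\item \emph{Offers.} A voter who is still active gets the price $1/v_i$ for each approved candidate, hired or not, whose final demand is at most $p$.
\end{itemize}
For any one candidate, each kind sums to at most $p$. The payments alone give
\begin{equation}\label{eq:credit}
\cred_i(v_i)\ge1+v_i-v_i^0.
\end{equation}

\subsection{A Polynomial-Time Rule for the $O(\log\log k)$-Core}

Lemma~\ref{lem:count} charges a fixed number of seats for each doubling of the voters' levels, and there can be $\log k$ doublings. A random order does not prevent this, because less popular candidates can be so numerous that they come first. Our rule lets the levels rise cheaply during a short initial period, by using a high threshold. After that period, only $O(\log\log k)$ doublings have to be paid for in full. Set
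\[
\lambda=\lceil\ln k\rceil,\qquad r=\Big\lfloor\frac{k}{5\ln\lambda+13}\Big\rfloor,\qquad P=\frac{4n}{r},\qquad \tau=\frac1{24\lambda}.
\]

One part of the rule revises the weights of candidates who are already hired. Given $Z\subseteq C$ and weights $f$ on $Z$, let
\[
v_i(f)=1+\sum_{c\in Z\cap A(i)}f_c,\qquad g_f(c)=\sum_{i\in N(c)}1/v_i(f).
\]
Call $f$ \emph{settled} if each $c\in Z$ has $f_c=1$ or $f_cg_f(c)>P/2$. Start with all weights equal to $f_0$, the largest power of two not exceeding $\min\{1,P/n\}$. While some weight violates the condition, double it. This preserves $f_cg_f(c)\le P$ for all $c\in Z$. Let $f^Z$, $v^Z$ and $g^Z$ be the resulting weights, levels and demands.

\begin{lemma}\label{lem:settled}
The result does not depend on the order of the doublings. Moreover:
\begin{enumerate}
\item[(a)] if $Z\subseteq Z'$, then $v^Z\le v^{Z'}$;
\item[(b)] $v^{Z\cup\{c\}}\le2v^Z$ for every candidate $c$;
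\item[(c)] at most $r/2$ members $c$ of $Z$ have $g^Z(c)>P/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f'$ be settled on a superset of $Z$, with entries that are powers of two in $[f_0,1]$. The process on $Z$ preserves $f\le f'$. Indeed, if it doubled some $f_c=f'_c<1$, we would have $f'_cg_{f'}(c)\le f_cg_f(c)\le P/2$, although $f'$ is settled. This proves uniqueness and (a).

For (b), let $c\notin Z$. Put $f'=\min\{1,2f^Z\}$ on $Z$, and $f'_c=1$. Then $v(f')\le2v^Z$. If $f'_d<1$, then $f'_dg_{f'}(d)\ge f^Z_dg^Z(d)>P/2$. Hence $f'$ is settled, and so $f^{Z\cup\{c\}}\le f'$.

Each candidate counted in (c) has $f^Z_cg^Z(c)>P/2$. These products sum over $Z$ to $\sum_i(v^Z_i-1)/v^Z_i<n=rP/4$.
\end{proof}

We view the random order as generated by independent uniform arrival times in $[0,1]$. A candidate is \emph{early} if her time is at most $\tau$, and \emph{late} otherwise. The rule needs only the number of early candidates, which it samples from the binomial distribution. The \emph{Two-Phase Bidding Rule} runs four procedures. Each has its own state, and $W$ is the union of their hires.

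\begin{description}
\item[Procedure 1] is the bidding procedure on all candidates, with threshold $P$, starting levels $1$ and caps $20\lambda$. Its final levels are $x_i$.

\item[Procedure 2] is the bidding procedure on the early candidates, with threshold $\lambda P$, starting levels $1$ and caps $k$. There is one change. Each hire receives a weight as usual, but the update takes place only if an independent fair coin shows heads. The final levels are $a_i$. For every $c\in C$, with $g(c)$ denoting the final demand, put
\[
h_c=\min\{1,\lambda P/g(c)\},
\]
where $h_c=1$ if $g(c)=0$.

\item[Procedure 3] is the bidding procedure on the late candidates, with threshold $P$, starting levels $a_i$ and caps $\lambda a_i$. Its final levels are $v_i$.

\item[Procedure 4] acts on the late candidates in rounds. Let $Z$ be the set it has hired before the current round. The \emph{pool} consists of the candidates with $h_c<1$ and $g^Z(c)>P$. The procedure hires the next $r$ arrivals that belong to the pool, and then starts a new round. We write $Z^*$ for all its hires, and $z_i=v_i^{Z^*}$.
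\end{description}

Procedure 1 protects voters who obtain few representatives. Procedure 2 estimates the levels of the others, and Procedure 3 corrects these estimates within a factor $\lambda$. Procedure 4 deals with the few candidates who are too popular for this correction. The hires whose coin shows tails influence nothing, and will compensate for mistakes made early on.

\begin{theorem}\label{thm:main}
The Two-Phase Bidding Rule runs in polynomial time. For every election, with probability $1-O(1/\log k)$, it hires at most $k$ candidates and these form a committee in the $\alpha$-core, where $\alpha=224k/r+2=O(\log\log k)$.
\end{theorem}

The proof uses two lemmas. The first counts the seats.

\begin{lemma}\label{lem:size}
We have $|W|\le k$ with probability at least $1-e^{-r}-192/\lambda$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:count}, Procedure 1 hires at most $r\ln(20\lambda+1)$ candidates, and Procedure 3 at most $r\ln(\lambda+1)$. Procedure 2 makes at most $(r/\lambda)\ln(k+1)\le2r$ updates, so it hires at most $4r$ candidates in expectation. To hire more than $8r$, it needs at most $2r$ heads in its first $8r$ tosses. This has probability at most $e^{-r}$.

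Let $M_j$ be the number of pool members yet to arrive when round $j$ of Procedure 4 starts, or $0$ if it never starts. We first bound $\E M_1$. Fix $c$, together with the times and coins of all other candidates, and run Procedure 2 without $c$. If $c$ is wanted at the end of this run, then she is hired whenever she is early, which has probability $\tau$. Otherwise she cannot be late and have $h_c<1$. Summing over $c$ gives $\E M_1\le4r/\tau=96r\lambda$.

Now condition on the history up to the start of round $j$. By Lemma~\ref{lem:settled}(a), the pools are nested. So $M_{j+1}=0$ if $M_j\le r$. Otherwise, let $c_1,\dots,c_{r+1}$ be the next pool members to arrive. They are exchangeable, and $c_{r+1}$ is uniform among the members left after the round. Parts (b) and (c) of Lemma~\ref{lem:settled} give
\[
\frac{\E M_{j+1}}{M_j}
\le\Pr\big[g^{Z\cup\{c_1,\dots,c_r\}}(c_{r+1})>P\big]
\le\Pr\big[g^{Z\cup\{c_1,\dots,c_{r+1}\}}(c_{r+1})>P/2\big]\le\frac12.
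\]
For $R=\lceil3\ln\lambda\rceil$, Markov's inequality yields $\Pr[M_R>r]\le192\lambda/2^R\le192/\lambda$. If $M_R\le r$, then Procedure 4 hires at most $Rr$ candidates. Outside the two bad events,
\[
|W|\le r\big(\ln(20\lambda+1)+8+\ln(\lambda+1)+R\big)\le r(5\ln\lambda+13)\le k.\qedhere
\]
\end{proof}

Call a candidate a \emph{survivor} if Procedure 3 still wants her at the end. For a voter $i$, define the following sums over candidates in $A(i)$:
\begin{itemize}
\item $F_i$ is the sum of $f_c$ over the hires of Procedure 2 whose coin showed tails;
\item $Y_i$ is the sum of $h_c$ over the early survivors who caused no update in Procedure 2;
\item $H_i$ is the sum of $h_c$ over the hires of Procedure 3.
\end{itemize}
The second lemma says that a voter cannot have many early survivors unless she obtains many more late hires. Its proof is in Appendix~\ref{app:approval}.

\begin{lemma}\label{lem:typical}
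For each voter $i$, with probability at least $1-2/k^2$,
\begin{equation}\label{eq:typical}
F_i\ge\frac{a_i-1}{2}-3\lambda\qquad\text{and}\qquad Y_i\le3\tau H_i+2\lambda.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All weights are powers of two with logarithmically many bits, and computing $f^Z$ takes $O(|Z|\log k)$ doublings. Thus the running time is polynomial.

By Lemmas~\ref{lem:size} and~\ref{lem:typical} and Markov's inequality, with probability $1-O(1/\log k)$ we have $|W|\le k$, and at most $n/k$ voters violate~\eqref{eq:typical}. Assume this from now on. Then $a_i\le1+k/2\le k$, so every voter stays active in Procedure 2.

For $c\in A(i)$, let $\pi_i(c)$ be the sum of the following prices:
\begin{itemize}
\item the payments and offers of Procedures 1 and 3;
\item $h_c/(\lambda a_i)$;
\item $f_c^{Z^*}/z_i$, if $c\in Z^*$;
\item $1/z_i$, if $g^{Z^*}(c)\le P$.
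\end{itemize}
The first item contributes at most $4P$ to $\sum_{i\in N(c)}\pi_i(c)$, and each other item at most $P$. So this sum is at most $7P$. Note also that $\cred_i(z_i)\ge z_i$.

We claim that, for a voter $i$ who satisfies~\eqref{eq:typical}, every $T$ with $u_i(T)>u_i(W)$ costs at least $1/8$. In each case we apply Lemma~\ref{lem:price}.

\smallskip\noindent\emph{Case 1: $x_i\le20\lambda$.}
The voter stays active in Procedure 1, so she offers $1/x_i$ for every candidate in $A(i)\setminus W$. By~\eqref{eq:credit}, $\cred_i(x_i)\ge x_i$. Hence $T$ costs at least $1$.

\smallskip\noindent\emph{Case 2: $H_i\ge\lambda a_i$ or $v_i>\lambda a_i$.}
Let $V_0=\lambda a_i+1$. Under the first condition, the prices $h_c/(\lambda a_i)$ give $\cred_i(V_0)\ge1+H_i\ge V_0$. Under the second, we use $v_i\le V_0$ and~\eqref{eq:credit} to get $\cred_i(V_0)\ge1+v_i-a_i\ge V_0/2$. So $V=\max\{V_0,z_i\}$ satisfies $\cred_i(V)\ge V/2$.

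Consider $c\in A(i)\setminus W$. If $h_c=1$, then $\pi_i(c)\ge1/V_0$. If $h_c<1$, then $c$ is late, since otherwise Procedure 2 would have hired her. She was not in the pool on arrival, so $g^{Z^*}(c)\le P$ and $\pi_i(c)\ge1/z_i$. Hence $T$ costs at least $1/2$.

\smallskip\noindent\emph{Case 3: $x_i>20\lambda$, $H_i<\lambda a_i$ and $v_i\le\lambda a_i$.}
By~\eqref{eq:typical}, $Y_i\le a_i/8+2\lambda$. The voter stays active in Procedure 3, so she offers $1/v_i$ for every approved candidate who is not a survivor.

Let $y$ be the number of survivors in $A(i)\setminus W$. They are all early, because Procedure 3 hires every late survivor. Since Procedure 2 rejected them, they have $h_c=1$. Let $F'$ be the part of $F_i$ that comes from survivors. The hires of Procedure 2 satisfy $f_c\le h_c$, as demands never increase. Therefore
\[
y+F'\le Y_i.
\]
At least $F_i-F'$ of the hires counted in $F_i$ are not survivors, and each of them contributes $1$ to $\cred_i(v_i)$. They are early, and thus distinct from the hires of Procedure 3. Adding her payments for the latter, and using $a_i\le v_i$, we obtain
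\[
\cred_i(v_i)-y\ \ge\ 1+(v_i-a_i)+F_i-Y_i\ \ge\ v_i-\tfrac58a_i-5\lambda\ \ge\ \tfrac38v_i-5\lambda.
\]
If $v_i\ge20\lambda$, the right side is at least $v_i/8$, and $T$ costs at least $1/8$. Otherwise $a_i<20\lambda$, and so $y\le4.5\lambda$. Take $V=20\lambda+1$, which is at least $v_i$ and at least $x_i$. Then $\cred_i(V)\ge x_i>20\lambda$, so $T$ costs at least $15.5\lambda/V\ge1/2$.

\smallskip
This proves the claim. Now suppose that all voters in $S$ prefer a nonempty set $T$ to $W$. Summing their prices gives $(|S|-n/k)/8\le7P|T|$. Hence $|S|\le(224k/r+1)|T|n/k<\alpha|T|n/k$.
\end{proof}

\subsection{A Matching Lower Bound}

The factor in Theorem~\ref{thm:main} cannot be improved by more than a constant, even if the rule knows how the candidates are generated.

\begin{theorem}\label{thm:lower}
For some $\alpha=\Omega(\log\log k)$ there are $n$, $m$ and a distribution over subsets of $N$ with the following property. If the sets $N(c)$ are drawn independently from this distribution, then every online rule violates $\alpha$-EJR with probability $1-o(1)$.
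\end{theorem}

Independent draws are in uniformly random order given their multiset. So for each rule there is also a fixed election on which it fails with this probability.

\begin{proof}
Set
\[
J=\Big\lfloor\log_{1024}\frac{\ln k}{64}\Big\rfloor,\qquad\alpha=\frac J{64},\qquad G=\Big\lfloor\frac{k}{\alpha2^{J+1}}\Big\rfloor,\qquad n=2^{J+1}G.
\]
Then $k/(2\alpha)\le n\le k/\alpha$ and $G=k^{1-o(1)}$. Divide the voters into $G$ \emph{districts} of size $2^{J+1}$, and halve each district repeatedly. For $0\le j\le J$, call the resulting sets of size $2^{j+1}$ the \emph{$j$-blocks}.

For each $j$-block, a candidate is approved by exactly that block with probability $256^{-j}/n$. We then say that she has \emph{type} $j$. These probabilities sum to less than $1$, and with the remaining probability nobody approves her. \emph{Checkpoint} $j$ comes after $m_j=8n\cdot512^j$ arrivals, and $m=m_J$. Note that $m\ge k$ and $m/G=16\cdot1024^J\le(\ln k)/4$.

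By checkpoint $j$, a $j$-block has received $8\cdot2^j$ candidates of type $j$ in expectation. Call it \emph{rich} if it has received at least $2^j$. By Chebyshev's inequality, this has probability at least $41/49>5/6$. By the same checkpoint, the candidates of types above $j$ have collected at most $8n2^j/255<n2^j/30$ approvals in expectation.

Changing one draw changes the fraction of rich $j$-blocks by at most $1/G$. The same holds for that number of approvals divided by $n2^j$. We apply McDiarmid's inequality with deviation $1/12$. With probability $1-o(1)$, at every checkpoint $j$:
\begin{enumerate}
\item[(i)] at least $3/4$ of the $j$-blocks are rich;
\item[(ii)] the arrivals of types above $j$ have at most $n2^j/8$ approvals in total.
\end{enumerate}

Call a rich $j$-block \emph{exposed} if, at checkpoint $j$, at least half of its voters approve fewer than $2^j$ of the hires made so far. We claim that under (i) and (ii), at some checkpoint $j$, at least a quarter of the $j$-blocks are exposed.

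Suppose not. Then at each checkpoint $j$, at least half of the $j$-blocks are rich and not exposed. So the hires made by then have at least $n2^j/4$ approvals. Let $w_\ell$ be the total number of hires of type $\ell$. By (ii),
\[
\sum_{\ell\le j}2^{\ell+1}w_\ell\ge n2^j/8\qquad(0\le j\le J).
\]
Dividing by $2^j$ and summing over $j$ gives $4\sum_\ell w_\ell\ge(J+1)n/8$. The rule thus hires at least $(J+1)k/(64\alpha)>k$ candidates, a contradiction.

Condition on the history up to the first checkpoint $j$ at which at least a quarter of the $j$-blocks are exposed. At least $G/4$ districts contain an exposed block. Each later candidate falls in a given district with the same probability $q\le1/G$. So a district receives no further candidate with probability at least $e^{-2m/G}\ge k^{-1/2}$. These events are pairwise nonpositively correlated, because $1-2q\le(1-q)^2$. By Chebyshev's inequality, with probability at least $1-4\sqrt k/G=1-o(1)$, some district with an exposed block receives nothing more.

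That block contains $2^j\ge\alpha2^jn/k$ voters who have $2^j$ common candidates and who each approve fewer than $2^j$ committee members. This violates $\alpha$-EJR.
\end{proof}

\section{Ordinal Ballots}\label{sec:ordinal}

\subsection{A Rule with $O(\log k)$-Local Stability}

In this section we set $r=\lfloor k/(14\ln k)\rfloor$ and $z=\lceil4r\ln k\rceil\le k$. We say that $c$ \emph{threatens} a set $Z$ if more than $13n/r$ voters prefer $c$ to every member of $Z$.

Hiring threats in rounds, as in Procedure 4, can take about $\log m$ rounds. To remove the dependence on $m$, we first make some hires that leave only polynomially many threats in $k$. For a lottery $\Delta$ over candidates, let
\[
L(c,\Delta)=\frac1n\sum_{i\in N}\Delta(\{d:c\succ_id\})^r.
\]
This is the probability that a random voter prefers $c$ to each of $r$ independent samples from $\Delta$. It is convex in $\Delta$. By symmetry, $\E_{c\sim\Delta}L(c,\Delta)\le1/(r+1)$. So by the minimax theorem, as in \cite{cheng,six}, each nonempty $X\subseteq C$ has a lottery $\Delta_X$ on $X$ with $L(c,\Delta_X)\le1/r$ for all $c\in X$. Fix such a lottery for each $X$, depending only on the rankings restricted to $X$.

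A \emph{draw at scale $s$}, where $1\le s\le m/2$, uses a uniformly random sequence $c_1,\dots,c_{2s}$ of distinct candidates. Let $X_j=\{c_1,\dots,c_j\}$. For $j=s+1,\dots,2s$ in turn, if the draw has no output yet, it outputs $c_j$ with probability $\Delta_{X_j}(c_j)$. The following lemma is proved in Appendix~\ref{app:ordinal}.

\begin{lemma}\label{lem:draws}
For each $s$ there is a set $\Gamma_s$ of at most $2r^3m/s$ candidates, depending only on the election, with the following property. With probability at least $1-1/k$, no candidate outside $\Gamma_s$ threatens the set of outputs of $z$ independent draws at scale $s$.
\end{lemma}

Independent draws can be simulated online. To generate entry $j$ of a sequence when $e$ candidates have not yet arrived, take the next arrival with probability $e/(m-j+1)$. Otherwise take a uniformly random earlier arrival that is not yet in this sequence. The entry is then uniform among the candidates not yet in the sequence. An output is hired if it is a new arrival, and is \emph{lost} otherwise.

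The rule is as follows. If $m\ge k^8$, it simulates $z$ draws at scale $s_0=\lfloor m/k^8\rfloor$, and then $z$ draws at scale $s_1=\lfloor m/k^3\rfloor$. The arrivals used by the first $z$ draws form the \emph{initial period}. If $m<k^8$, there are no draws and the initial period is empty.

From the end of the initial period, and in parallel with the remaining draws, the rule works in rounds. Let $Z$ consist of the hires from the initial period and from completed rounds. The rule hires the next $r$ arrivals that threaten $Z$, and then starts a new round.

\begin{theorem}\label{thm:ordinal}
For every election, with probability $1-O(1/k)$, this rule hires at most $k$ candidates and these form an $\alpha$-locally stable committee, where $\alpha=14k/r=O(\log k)$.
\end{theorem}
\begin{proof}
Suppose first that $m\ge k^8$. Then $|\Gamma_{s_0}|\le4k^{11}$ and $|\Gamma_{s_1}|\le4k^6$.

The output of a draw is independent of the earlier sequences. These contain any given candidate with probability at most $4zs_1/m\le4/k^2$. Hence some output is lost with probability at most $8/k$. Similarly, the initial period contains a member of $\Gamma_{s_1}$ with probability at most $4k^6\cdot2zs_0/m\le8/k$. Together with Lemma~\ref{lem:draws}, this shows that with probability $1-O(1/k)$:
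\begin{enumerate}
\item[(i)] at most $4k^{11}$ candidates threaten $Z$ when the first round starts;
\item[(ii)] no candidate from the initial period threatens the final committee.
\end{enumerate}
If $m<k^8$, both statements are trivial.

A candidate rejected after the initial period did not threaten $Z$ on arrival, and so does not threaten the final committee. Since $13n/r<\alpha n/k$, it only remains to count the hires.

Let $M_j$ be the number of threats to $Z$ yet to arrive at the start of round $j$, or $0$ if that round never starts. Condition on the history up to then. If $M_j\le r$, then $M_{j+1}=0$. Otherwise, each voter ranks the last of the next $r+1$ threats above the other $r$ with probability $1/(r+1)$. By Markov's inequality, that last candidate threatens the other $r$ with probability at most $1/13$. Hence $\E M_{j+1}\le M_j/13$.

Let $R=\lceil5\ln k\rceil$. Given (i), we have $\Pr[M_{R+1}\ge1]\le4k^{11}13^{-R}\le4/k$. If $M_{R+1}=0$, the rule hires at most $2z+Rr\le14r\ln k\le k$ candidates.
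\end{proof}

For a large enough constant $k$, we have $13/r<1/2$ and the failure probability is below $0.01$. No candidate is then preferred to all the hires by half of the voters, which is the statement about Condorcet winning sets made in the introduction.

\subsection{A Matching Lower Bound}

\begin{theorem}
For some $\alpha=\Omega(\log k)$, every online rule has an election on which it violates $\alpha$-local stability with probability $1-o(1)$.
\end{theorem}
\begin{proof}
Let $J=\lfloor\frac12\log_2k\rfloor$, $\alpha=J/12$ and $n=\lfloor k/\alpha\rfloor\ge6k/J$. Since $\alpha n/k\le1$, the committee must contain the favourite candidate of every voter. Let $m_j=2^jk^2$ and $m=m_J$, and give the voters independent uniformly random rankings.

For $1\le j\le J$, let $I_j$ consist of the arrivals in positions $m_{j-1}+1,\dots,m_j$. A voter's favourite among the first $m_j$ arrivals lies in $I_j$, and is shared with no other voter, with probability at least $1/2-1/k$. By McDiarmid's inequality, with probability $1-o(1)$ every $I_j$ contains at least $n/3$ distinct such favourites.

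In some $I_j$ the rule hires at most $k/J\le n/6$ candidates. So there is a first time $m_j$ at which the current favourites of at least $n/6$ voters have been rejected. Given the history, each of these candidates remains her voter's favourite until the end with probability $m_j/m\ge k^{-1/2}$, independently across voters. This happens for at least one voter with probability at least $1-e^{-n/(6\sqrt k)}=1-o(1)$. Averaging over the rankings gives a fixed election.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

When candidates come in random order, deciding on the spot costs little in proportionality. With approval ballots the loss is a factor $\Theta(\log\log k)$, both for EJR and for the core, and knowing the distribution of candidates does not reduce its order. With rankings the loss is $\Theta(\log k)$.

These results are asymptotic. Our constants are large, and we do not claim an improvement over $\mathrm H(k)$ for committees of everyday size. Finding the leading constants remains open, as does the corresponding question for participatory budgeting, where candidates have different costs.

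\appendix

\section{Details for Section 4.2}\label{app:approval}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
We show that each inequality fails with probability at most $k^{-2}$.

\smallskip\noindent\emph{The first inequality.}
Let $X$ be the total weight of the hires of Procedure 2 in $A(i)$ whose coin showed heads, so that $X\ge a_i-1$. Each weight $f\in[0,1]$ is determined before its coin is tossed. Moreover $(e^{f/3}+e^{-2f/3})/2\le1$, since the left side is convex in $f$ and the inequality holds at $0$ and $1$. Hence $\E\, e^{(X-2F_i)/3}\le1$. By Markov's inequality, $\Pr[X-2F_i>6\lambda]\le e^{-2\lambda}\le k^{-2}$.

\smallskip\noindent\emph{The second inequality.}
Give every candidate an independent coin in advance. The \emph{record} of Procedure 2 lists the candidates who cause an update, with their arrival times. It determines the levels at all times, and hence all $a_j$ and $h_c$. A given feasible record occurs exactly when two conditions hold:
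\begin{itemize}
\item the listed candidates arrive at the listed times, with heads;
\item no other candidate arrives early, with heads, at a time when that record makes her wanted.
\end{itemize}
These are separate conditions on the individual candidates. So, given the record, the times of the unlisted candidates are independent. Only early outcomes have been excluded for them. Thus an unlisted $c$ is early with some probability $\tau_c\in(0,\tau]$, and otherwise her time is uniform in $(\tau,1]$. Fix this record, and let $C'$ be the set of unlisted candidates.

Now let $\omega$ be the list of the hires of Procedure 3, with their times. For $c\in C'$ not listed in $\omega$, let $\sigma_c$ be the fraction of $(\tau,1]$ during which $\omega$ makes $c$ not wanted. By the same reasoning, a feasible $\omega$ has density
\[
\prod_{c\in\omega}\frac{1-\tau_c}{1-\tau}\ \prod_{c\in C'\setminus\omega}\big(\tau_c+(1-\tau_c)\sigma_c\big)
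\]
with respect to Lebesgue measure on the listed times.

Consider a second distribution, in which $\tau_c$ is replaced by $\tau_ce^{h_c}<1$ for each $c\in C'\cap A(i)$. Let $\Lambda(\omega)$ be the ratio of the new density to the old one, so that $\E\Lambda\le1$. Only candidates in $C'\cap A(i)$ contribute factors to $\Lambda$, and these are as follows.
\begin{itemize}
\item A candidate listed in $\omega$ contributes
\[
\frac{1-\tau_ce^{h_c}}{1-\tau_c}\ge1-2\tau h_c\ge e^{-3\tau h_c},
\]
where we use $h_c\le1$ and $\tau\le1/24$.
\item A survivor not listed in $\omega$ has $\sigma_c=0$, and contributes $e^{h_c}$. These are exactly the candidates counted in $Y_i$.
\item Any other candidate contributes at least $1$, because $\tau_c+(1-\tau_c)\sigma_c$ is nondecreasing in $\tau_c$.
\end{itemize}
Therefore $\Lambda\ge e^{Y_i-3\tau H_i}$. Markov's inequality gives $\Pr[Y_i-3\tau H_i>2\lambda]\le k^{-2}$.
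\end{proof}

\section{Details for Section 5.1}\label{app:ordinal}

\begin{proof}[Proof of Lemma~\ref{lem:draws}]
We first find the distribution of the output. Imagine that the coin of each step is tossed even if the draw already has an output. Given $X_j$ and all later entries and coins, $c_j$ is uniform in $X_j$, so the coin of step $j$ succeeds with probability $1/j$. Going backwards, given $X_j$ and $c_j$, all coins before step $j$ fail with probability
\[
\prod_{\ell=s+1}^{j-1}\Big(1-\frac1\ell\Big)=\frac{s}{j-1}.
\]
Hence the draw outputs $c$ with probability $\sum_{j=s+1}^{2s}\frac{s}{j(j-1)}\,\E\Delta_{X_j}(c)$. The coefficients sum to $1/2$. So the draw has an output with probability $1/2$, and the distribution $\bar\Delta$ of this output is a mixture of the lotteries $\E\Delta_{X_j}$.

Let $\Gamma_s=\{c:L(c,\bar\Delta)>3/r\}$ and $w=\lceil r^2m/s\rceil$. We show that $|\Gamma_s|<rw\le2r^3m/s$. Suppose otherwise, and choose $\Gamma\subseteq\Gamma_s$ of size $rw$. Fix $j>s$, and write $X=X_j$ and $\mu=wj/m\ge r^2$.

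For a voter $i$, split $\Gamma$ into $r$ consecutive parts $\Gamma^1,\dots,\Gamma^r$ of size $w$ along her ranking. The function $\varphi_i(c)=\Delta_X(\{d:c\succ_id\})^r$ takes values in $[0,1]$ and is monotone along that ranking. So its minimum on each part is at least its average on the next part. It follows that
\[
\sum_{c\in\Gamma\cap X}\varphi_i(c)\ \ge\ \mu\Big(\frac1w\sum_{c\in\Gamma}\varphi_i(c)-1\Big)-\sum_{\ell=1}^r\big||\Gamma^\ell\cap X|-\mu\big|.
\]
Each $|\Gamma^\ell\cap X|$ is hypergeometric, with mean $\mu$ and variance at most $\mu$. So the last sum has expectation at most $r\sqrt\mu$. By the choice of $\Delta_X$, the left side averaged over the voters is at most $|\Gamma\cap X|/r$, whose expectation is $\mu$. Consequently,
\[
\frac1{rw}\sum_{c\in\Gamma}\E L(c,\Delta_X)\le\frac2r+\frac1{\sqrt\mu}\le\frac3r.
\]
This holds for every $j$. By convexity, the average of $L(c,\bar\Delta)$ over $\Gamma$ is at most $3/r$, which contradicts $\Gamma\subseteq\Gamma_s$.

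Finally, for each voter take the shortest top segment of her ranking that has $\bar\Delta$-probability at least $1/r$. Call her \emph{covered} if one of the $z$ draws outputs a member of this segment. She is uncovered with probability at most $(1-\frac1{2r})^z\le k^{-2}$. So with probability at least $1-1/k$, at most $n/k\le n/r$ voters are uncovered.

If a covered voter $i$ prefers $c$ to all the outputs, then $\bar\Delta(\{d:c\succ_id\})>1-1/r$. She therefore contributes more than $(1-1/r)^r/n\ge1/(4n)$ to $L(c,\bar\Delta)$. For $c\notin\Gamma_s$ there are at most $12n/r$ such voters. Together with the uncovered voters this makes at most $13n/r$, so $c$ does not threaten the outputs.
\end{proof}

\end{document}
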